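\documentclass{amsart}
\usepackage{amsmath,amsthm,amssymb}

\DeclareMathOperator{\Lip}{Lip}
\DeclareMathOperator{\diam}{diam}
\newcommand{\N}{\mathbb{N}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\U}{\mathcal{U}}
\newcommand{\ep}{\varepsilon}
\def\<{\langle}
\def\>{\rangle}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem*{ThmA}{Theorem A}
\newtheorem*{ThmB}{Theorem B}
\newtheorem*{ThmC}{Theorem C}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\begin{document}

\title[Weak compactness and the Dunford--Pettis property]{Weak compactness and the Dunford--Pettis property in Lipschitz-free spaces}
\author{Claude}
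\date{Autonomous unpublished manuscript}

\begin{abstract}
We characterise the relatively weakly compact subsets of the Lipschitz-free space $\F(M)$ by a uniform integrability condition whenever $M$ has finite Hausdorff dimension or finite Nagata dimension, in particular whenever $M$ is doubling. It follows that these spaces have the Dunford--Pettis property and Pe{\l}czy\'nski's property $(V^*)$, and that their reflexive subspaces are superreflexive. This extends a theorem of F.~Mason on subsets of $\R^n$, and the assumption on the Hausdorff dimension is optimal. For arbitrary complete $M$, we also prove that property $(V^*)$ is determined by the compact subsets of $M$, which answers a question of Aliaga, Perneck\'a and Quero.
\end{abstract}

\maketitle

\section{Introduction}

Consider a complete metric space $(M,d)$ with a base point $0$. The real Lipschitz functions on $M$ which vanish at $0$ form a Banach space $\Lip_0(M)$, normed by the best Lipschitz constant $\|f\|_L$. The closed linear span of the point evaluations in $\Lip_0(M)^*$ is the Lipschitz-free space $\F(M)$, and $\F(M)^*=\Lip_0(M)$. Background can be found in \cite{Weaver}.

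The basic example is $\F(\R)=L_1(\R)$, whose weakly compact sets are described by the theorem of Dunford and Pettis. Three classical properties of $L_1$ come from this description. To recall them, let $W$ be a bounded subset of a Banach space $X$. It is a \emph{Dunford--Pettis set} if every weakly null sequence in $X^*$ tends to $0$ uniformly on $W$. It is a \emph{$V^*$-set} if this holds for the terms of every weakly unconditionally Cauchy (WUC) series in $X^*$. The space $X$ has the \emph{Dunford--Pettis property} if its weakly compact sets are Dunford--Pettis sets, and \emph{property $(V^*)$} if its $V^*$-sets are relatively weakly compact. Property $(V^*)$ passes to closed subspaces and implies the third property, weak sequential completeness \cite{Pel}.

This paper is concerned with the problem of finding a Dunford--Pettis theorem for other metric spaces. Aliaga, Petitjean, Proch\'azka and Veeorg \cite{APPV} took it up, strengthened the necessary condition of \cite{ANPP}, and obtained characterisations for scattered spaces and for $\R$-trees. Weak and norm compactness coincide in $\F(M)$ exactly when $M$ is purely 1-unrectifiable \cite{AGPP}. As for the three properties, $\F(\R^n)$ is weakly sequentially complete by \cite{CDW}, which builds on work of Bourgain \cite{Bourgain}. Property $(V^*)$ was obtained for compact subsets of superreflexive spaces in \cite{KP}, and for further classes, including Carnot groups, in \cite{APQ}. Jung, Petitjean, Proch\'azka and Quilis \cite{JPPQ} treat it in finite Nagata dimension by affine approximation. For the Dunford--Pettis property, the closest result known to us is recent.
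\smallskip

\noindent\textbf{Theorem (\cite{Mason}).} \textit{For every nonempty $M\subset\R^n$, the space $\F(M)$ has the Dunford--Pettis property.}
\smallskip

We will need neither an ambient linear space nor a differentiable structure. Call a compact metric space \emph{elementary} if it has finite Hausdorff dimension, or has finite Nagata dimension, or is purely 1-unrectifiable. Call $M$ \emph{tame} if each compact subset of $M$ is a countable union of elementary compact sets. Doubling spaces, sub-Riemannian manifolds and finite products of $\R$-trees are tame.

For a Lipschitz function $f:M\to\R$ and a bounded set $W\subset\F(M)$, put
$$|\nabla f|(x)=\inf_{r>0}\big\|f|_{B(x,r)}\big\|_L,\qquad p_W(f)=\sup_{\mu\in W}|\<f-f(0),\mu\>|.$$
We say that $W$ is \emph{uniformly integrable} if there is a Radon probability $\lambda$ on $M$ with the following property: for each $\ep>0$ there is $\delta>0$ such that
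$$\|f\|_L\le1\ \text{ and }\ N_\lambda(f):=\int_M\big(\min(|f|,1)+|\nabla f|\big)\,d\lambda\le\delta\quad\Longrightarrow\quad p_W(f)\le\ep.$$

\begin{ThmA}
Let $M$ be a tame complete metric space. For a bounded set $W\subset\F(M)$, the following are equivalent:
\begin{enumerate}
\item $W$ is relatively weakly compact;
\item $W$ is a Dunford--Pettis set;
\item $W$ is a $V^*$-set;
\item $W$ is uniformly integrable.
\end{enumerate}
\end{ThmA}

The proof occupies Section~\ref{section2}. The implication $(3)\Rightarrow(4)$ holds for every complete $M$. The full statement does not, and Example~\ref{sharp} shows that finite Hausdorff dimension is the exact threshold on the scale of Hausdorff gauges. In Section~\ref{section3} we draw the isomorphic consequences.

\begin{ThmB}
Let $M$ be a tame complete metric space. Then $\F(M)$ has the Dunford--Pettis property and property $(V^*)$. Moreover, every closed subspace of $\F(M)$ either is superreflexive or contains a copy of $\ell_1$ complemented in $\F(M)$.
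\end{ThmB}

In view of \cite{JPPQ}, we claim no novelty for property $(V^*)$ in finite Nagata dimension. To our knowledge, the Dunford--Pettis property is new already for doubling spaces.

Weak sequential completeness of $\F(M)$ depends only on the compact subsets of $M$ \cite{ANPP}. Aliaga, Perneck\'a and Quero \cite{APQ} proved that property $(V^*)$ is locally determined and asked whether it is compactly determined too. Our last result answers this, with no assumption of dimension.

\begin{ThmC}
Let $M$ be a complete metric space. Then $\F(M)$ has property $(V^*)$ if and only if $\F(K)$ has property $(V^*)$ for every compact $K\subset M$.
\end{ThmC}

Our proof shares some tools with the argument by which Abbar, Coine and Petitjean \cite{ACP} prove that weakly compact Lipschitz operators are compact. They test on molecules and cut weakly null sequences with Lipschitz multipliers. Kalton's lemma \cite[Lemma~4.5]{Kalton} then disposes of what escapes, and the Schur property disposes of what accumulates. This last step requires supports of bounded cardinality. For a general set $W$, we use the multipliers to produce a measure $\lambda$ recording where $W$ accumulates. We then show that a function which is small on average over suitable molecules can be flattened on most of $\lambda$.

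Two other sources should be acknowledged. The proof of Proposition~\ref{VtoUI} adapts the gliding hump method of Bourgain \cite{Bourgain}; see also \cite{Saccone}. The use of averaged difference quotients in Lemma~\ref{flatten} is inspired by the discrete gradients of \cite{ACD}.
\medskip

\noindent\textbf{Notation and background.} Balls $B(x,r)$ are closed, $[E]_r=\{x: d(x,E)\le r\}$, and $\U$ is a fixed free ultrafilter on $\N$. If $0\in K\subset M$, we view $\F(K)$ as a subspace of $\F(M)$. We abbreviate $\<f-f(0),\mu\>$ to $\<f,\mu\>$. The values of $f$ on molecules are denoted by
$$\Phi f(x,y)=\frac{f(x)-f(y)}{d(x,y)}\quad(x\neq y),\qquad \Phi f(x,x)=0.$$
For a constant or a Lipschitz function $u\ge0$, the truncation $f^{[u]}=\max(-u,\min(f,u))$ has Lipschitz constant at most $\max(\|f\|_L,\|u\|_L)$. The function $|\nabla f|$ is upper semicontinuous, and $f$ is \emph{locally flat} if $|\nabla f|=0$.

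A metric space has \emph{finite Nagata dimension} if there are $n\in\N$ and $\gamma\ge1$ such that, for every $s>0$, it is covered by $n+1$ families, each consisting of sets of diameter at most $\gamma s$ at mutual distances at least $s$; see \cite{LS}. It is \emph{purely 1-unrectifiable} if it contains no bi-Lipschitz copy of a compact subset of $\R$ of positive measure.

The next two facts will be used repeatedly.
\smallskip

\noindent\textbf{Fact 1.} \textit{If a net of functions with bounded Lipschitz constants satisfies $f_\alpha\to f$ pointwise, then $p_W(f)\le\liminf p_W(f_\alpha)$.}
\smallskip

\noindent\textbf{Fact 2.} \textit{The series $\sum(f_n-f_n(0))$ is WUC if and only if $\sum_n|\Phi f_n|$ is bounded on $M\times M$. In particular, it is WUC if $\sup\|f_n\|_L<\infty$ and the sets $\{f_n\ne0\}$ are disjoint.}
\smallskip

The first holds because such a net converges weak$^*$. The second follows by computing the norms of the finite sums $\sum\pm f_n$.

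We also need two classical results; see \cite{Diestel}. \emph{Grothendieck's lemma} says that a set is relatively weakly compact if, for each $\ep>0$, it lies within distance $\ep$ of a weakly compact set. The \emph{theorem of Grothendieck and Bartle--Dunford--Schwartz} concerns a bounded set $\mathcal T$ of signed Radon measures on a compact space. If $\sup_{\tau\in\mathcal T}|\tau(O_j)|\to0$ for every sequence of disjoint open sets $O_j$, then all members of $\mathcal T$ are absolutely continuous with respect to a single Radon probability.

\section{A metric characterisation of weakly compact sets}\label{section2}

This section is devoted to Theorem~A. Tameness plays no role in its first two results. We begin with a version of Kalton's lemma for $V^*$-sets. The argument is that of \cite{Kalton,ANPP} (see also \cite{APQ}), and we include it to have the exact form we need.

\begin{lemma}\label{tight}
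Let $W\subset\F(M)$ be a $V^*$-set and let $\ep>0$. There are a compact set $K\subset M$ containing $0$ and a $V^*$-set $W'$ of $\F(M)$ such that $W'\subset\F(K)$ and $W\subset W'+\ep B_{\F(M)}$.
\end{lemma}

\begin{proof}
We use the following result \cite[Theorem~3.2]{ANPP}. Suppose that for all $\eta,r>0$ there is a finite set $E$ with $W\subset\F([E]_r)+\eta B_{\F(M)}$. Then there are a compact set $K$ and a map $T:W\to\F(K)$ such that $\|\mu-T\mu\|\le\ep$ on $W$ and $T$ is a uniform limit on $W$ of bounded operators on $\F(M)$. The class of $V^*$-sets is stable under bounded operators and uniform approximation, so we may then take $W'=T(W)$. It remains to check the hypothesis. Fix $\eta,r>0$.

First, there is $R>0$ such that $p_W(f)\le\eta$ for every 1-Lipschitz $f$ vanishing on $B(0,R)$. Indeed, by Fact~1, a counterexample remains one after truncation by $(t-d(\cdot,0))_+$ with $t$ large. If no $R$ worked, we would get disjointly supported 1-Lipschitz functions $f_n$ with $p_W(f_n)>\eta$, contrary to Fact~2.

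Next, there is a finite set $E\ni0$ such that $p_W(f)\le\eta$ for every 1-Lipschitz $f$ with $|f|\le R$ vanishing on $[E]_r$. Otherwise, given $E$, take a counterexample and truncate it by $R(1-d(\cdot,S)/r)_+$, where $S$ is finite. This does not change its values on $S$. By Fact~1, a suitable $S$ gives a function $g$ with $p_W(g)>\eta$ and $\|g\|_L\le\max(1,R/r)$ which vanishes outside $[S]_r\setminus[E]_r$. Replacing $E$ by $E\cup S$ and repeating contradicts Fact~2 again.

Now let $f$ be any 1-Lipschitz function vanishing on $[E]_r$. Then $f-f^{[R]}$ is 1-Lipschitz and vanishes on $B(0,R)$, so $p_W(f)\le2\eta$. By the Hahn--Banach theorem, each element of $W$ is at distance at most $2\eta$ from $\F([E]_r)$.
\end{proof}

\begin{proposition}\label{VtoUI}
For every complete metric space $M$, each $V^*$-set $W\subset\F(M)$ is uniformly integrable.
\end{proposition}

\begin{proof}
Suppose that $W\subset W_k+2^{-k}B_{\F(M)}$ for all $k\ge1$, where $W_k$ is uniformly integrable with respect to $\lambda_k$. Then $W$ is uniformly integrable with respect to $\sum2^{-k}\lambda_k$. By Lemma~\ref{tight}, we may thus assume that $W\subset B_{\F(K)}$ with $K\ni0$ compact.
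\smallskip

\emph{Step 1: construction of $\lambda$.} Take $\mu_n\in W$ and 1-Lipschitz functions $f_n$ with $\|f_n\|_\infty\to0$. For a bounded Lipschitz function $h$ on $M$,
$$|\<hf_n,\mu_n\>|\le\big\|(hf_n)|_K\big\|_L\le\sup_K|h|+\|f_n\|_\infty\|h\|_L.$$
Hence there is a unique signed measure $\tau$ on $K$, of norm at most 1, such that
\begin{equation}\label{tau}
\int h\,d\tau=\lim_{n,\U}\<hf_n,\mu_n\>
\end{equation}
for all such $h$. Let $\mathcal T$ be the set of all measures obtained in this way.

Assume that $|\tau_j(O_j)|>\ep$ for some $\tau_j\in\mathcal T$ and disjoint relatively open sets $O_j\subset K$, $j\in\N$. The open sets $U_j=\{x\in M:d(x,O_j)<d(x,K\setminus O_j)\}$ are disjoint, and $U_j\cap K=O_j$. For $t$ large, $h=\min(1,t\,d(\cdot,M\setminus U_j))$ satisfies $|\int h\,d\tau_j|>\ep$. By \eqref{tau}, there is then a 2-Lipschitz function $g_j$ vanishing outside $U_j$ with $p_W(g_j)>\ep$. This contradicts Fact~2.

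Consequently there is a probability $\lambda$ on $K$ with $\tau\ll\lambda$ for every $\tau\in\mathcal T$. After adding a discrete measure and normalising, we may assume that its support is $K$.
\smallskip

\emph{Step 2: the measure $\lambda$ works.} If not, there are $\ep>0$, elements $\mu_n\in W$ and 1-Lipschitz functions $f_n$ with $N_\lambda(f_n)\le4^{-n}$ and $\<f_n,\mu_n\>>\ep$. Since $\lambda$ has full support and the $f_n$ are equicontinuous, $a_n:=\sup_K|f_n|+1/n$ tends to $0$. Truncating $f_n$ by $(a_n-d(\cdot,K))_+$ does not change it near $K$. So we may assume that $|f_n|\le a_n$ and that $f_n=0$ outside $[K]_{a_n}$. Let $\tau$ be given by \eqref{tau}, and note that $\tau(K)\ge\ep$.

The set $C_n=\{x\in K:|\nabla f_n|(x)\ge2^{-n}\}$ is compact and $\lambda(C_n)\le2^{-n}$. Choose Lipschitz functions $\psi_n:M\to[0,1]$ which vanish on $C_n$ and satisfy $\lambda\{\psi_n<1\}\le2^{1-n}$. As $\tau\ll\lambda$, there is $n_0$ such that
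\begin{equation}\label{small}
|\tau|\Big(\bigcup_{n>n_0}\{\psi_n<1\}\Big)<\ep/2.
\end{equation}
We choose integers $n_0<n_1<n_2<\cdots$ and numbers $r_k>0$ inductively. Writing $h_1=1$, $h_k=\psi_{n_1}\cdots\psi_{n_{k-1}}$ and $g_k=h_kf_{n_k}$, we require that:
\begin{itemize}
\item[(a)] $\sum_{i<k}|\Phi g_i(x,y)|\le4$ whenever $d(x,K)\le r_k$ and $d(x,y)\le r_k$;
\item[(b)] $a_{n_k}\|h_k\|_L\le2^{-k}$ and $a_{n_k}\le2^{-k-1}r_k$;
\item[(c)] $\<g_k,\mu_{n_k}\>>\ep/2$.
\end{itemize}
Suppose that this is done for $i<k$. By (b), we have on $K$
$$|\nabla g_i|\le h_i|\nabla f_{n_i}|+2^{-i}\le h_i\mathbf 1_{C_{n_i}}+2^{1-i}.$$
At each point, at most one of the functions $h_i\mathbf 1_{C_{n_i}}$ is nonzero. Thus $\sum_{i<k}|\nabla g_i|\le3$ on $K$, and compactness provides $r_k$ as in (a). By \eqref{small}, $\int h_k\,d\tau>\ep/2$. So infinitely many choices of $n_k$ satisfy (c), and a large one also satisfies (b).

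Observe that $\|g_k\|_L\le2$. If $|\Phi g_k(x,y)|>2^{-k}$, then by (b) we have $d(x,y)\le r_k$ and one of $x,y$ lies in $[K]_{r_k}$, so (a) applies. Splitting a partial sum at the last such index $k$, we get
$$\sum_k|\Phi g_k(x,y)|\le4+2+1\qquad(x,y\in M).$$
By Fact~2 and (c), $W$ is not a $V^*$-set, a contradiction.
\end{proof}

For the converse we need some geometry. Let $\A$ be a finite family of nonempty compact sets, each carrying a number $r_A>0$. We call $\A$ \emph{$c$-separated of mesh $\rho$} if
$$\diam A\le r_A\le\rho\quad\text{and}\quad d(A,A')\ge c\max(r_A,r_{A'})\quad\text{for }A\ne A'.$$
Dimension enters only through the next lemma.

\begin{lemma}\label{families}
Let $L$ be compact, of finite Nagata dimension or finite Hausdorff dimension. There is $c\in(0,1)$ with the following property. For every finite Borel measure $\lambda$ on $L$, every compact $E\subset L$ and every $\rho>0$, there is a $c$-separated family of subsets of $E$, of mesh $\rho$, whose union has measure at least $c\lambda(E)$.
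\end{lemma}

\begin{proof}
In the Nagata case, apply the definition with $s=\rho/\gamma$, take closures, intersect with $E$ and put $r_A=\rho$. By compactness, each of the $n+1$ families has finitely many nonempty members. One of them covers measure at least $\lambda(E)/(n+1)$.

Now let $s$ exceed the Hausdorff dimension of $L$, and let $\kappa$ be the restriction of $\lambda$ to $E$. Let $Z$ be the set of $x\in E$ such that $\kappa(B(x,5t))>5^s\kappa(B(x,t))$ for all $0<t\le\rho/2$. Iterating this inequality gives a constant $C$ with $\kappa(B(x,t))\le Ct^s$ for all $x\in Z$ and $t>0$. Since $\mathcal H^s(Z)=0$, the set $Z$ is $\kappa$-null.

Choose a compact $E'\subset E\setminus Z$ with $\kappa(E')\ge\kappa(E)/2$. Cover it by finitely many balls $B(x_i,t_i)$ with $x_i\in E'$, $t_i\le\rho/2$ and $\kappa(B(x_i,5t_i))\le5^s\kappa(B(x_i,t_i))$. Go through them in order of decreasing radius, and keep the index $j$ if $d(x_i,x_j)>4t_i$ for every index $i$ kept before. For the indices kept, the balls $B(x_i,5t_i)$ cover $E'$. The sets $A_i=E\cap B(x_i,t_i)$, with $r_{A_i}=2t_i$, form a 1-separated family, and $\sum\kappa(A_i)\ge5^{-s}\kappa(E)/2$.
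\end{proof}

A function can be made constant on large parts of a separated family, at a cost controlled on each molecule.

\begin{lemma}\label{onestep}
Let $\A$ be a $c$-separated family of mesh $\rho$ in $M$, let $z_A\in A$ for $A\in\A$, and let $t>0$. For each Lipschitz $f:M\to\R$ there is $g:M\to\R$ such that
$$\|f-g\|_\infty\le t\rho,\qquad|\Phi g|\le|\Phi f|+8t/c,$$
and $g$ is constant near each point $x\in A\in\A$ satisfying $|f(x)-f(z_A)|<tr_A$.
\end{lemma}

\begin{proof}
Let $h_A:M\to[0,1]$ be $8/(cr_A)$-Lipschitz, equal to 1 on $[A]_{cr_A/8}$ and to 0 outside $V_A=[A]_{cr_A/4}$. The sets $V_A$ are disjoint. Put
$$u_A=(f-f(z_A))^{[tr_A]},\qquad g=f-\sum_Ah_Au_A.$$
Only the bound on $\Phi g$ needs proof.

Let $x\in V_A$ and $y\in V_{A'}$ with $A\ne A'$, and write $r=\max(r_A,r_{A'})$. Then $d(x,y)\ge cr/2$, while $|f-g|\le tr$ at both points. So $|\Phi g(x,y)|\le|\Phi f(x,y)|+4t/c$.

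For any other pair, at most one $A$ contributes, and $g(x)-g(y)$ equals
$$\big[f(x)-f(y)-h_A(x)(u_A(x)-u_A(y))\big]-(h_A(x)-h_A(y))u_A(y).$$
Here $u_A(x)-u_A(y)=s(f(x)-f(y))$ for some $s\in[0,1]$. Hence the bracket has modulus at most $|f(x)-f(y)|$. The last term has modulus at most $(8t/c)d(x,y)$.
\end{proof}

In the next statement, it is essential that $\delta$ does not depend on $\eta$.

\begin{lemma}\label{flatten}
Let $M$ be tame, let $\lambda$ be a positive Radon measure on $M$ of mass at most 1, and let $\ep\in(0,1)$. There is $\delta>0$ such that, for every $\eta>0$, some positive Radon measure $\nu$ on $M\times M$ of mass at most 1 has the following property. Whenever $\|f\|_L\le1$ and $\int|\Phi f|\,d\nu\le\delta$, there is $g:M\to\R$ with
$$\|g\|_L\le3,\qquad\|f-g\|_\infty\le\eta,\qquad\lambda\{|\nabla g|>\ep\}\le\ep.$$
\end{lemma}

\begin{proof}
In the first two cases, $\lambda$ is carried by an elementary compact set $L$, and we obtain $\|g\|_L\le2$.
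\smallskip

\emph{Case 1: $L$ has finite Nagata or Hausdorff dimension.} Take $c$ from Lemma~\ref{families} and $m\ge1$ with $(1-c/2)^m\le\ep/2$. Set
$$b=1+16/c,\qquad\theta=\ep b^{-m},\qquad\delta=\ep\theta/2.$$
Given $\eta$, apply Lemma~\ref{families} $m$ times, each time to a compact subset of the part of $L$ not yet covered which carries at least half of its measure. We obtain $c$-separated families $\A_1,\dots,\A_m$ of mesh $\eta/(2m)$. Their members are pairwise disjoint and cover $L$ up to measure $\ep/2$. Discard the null members and define
$$\nu=\sum_A\frac{\lambda|_A\otimes\lambda|_A}{\lambda(A)},$$
where $A$ runs through all $m$ families.

Let $f$ be as in the statement. By averaging, there are points $z_A\in A$ with $\sum_A\int_A|\Phi f(x,z_A)|\,d\lambda(x)\le\delta$. By Markov's inequality, the set
$$G=\bigcup_A\{x\in A:|\Phi f(x,z_A)|\le\theta\}$$
satisfies $\lambda(M\setminus G)\le\ep/2+\delta/\theta=\ep$.

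Put $g_0=f$, and obtain $g_k$ from $g_{k-1}$ by Lemma~\ref{onestep}, applied to $\A_k$ and $t_k=2\theta b^{k-1}\le2$. Since $8t_k/c=\theta(b^k-b^{k-1})$, we have
\begin{equation}\label{slopes}
|\Phi g_l|\le|\Phi g_k|+\theta(b^l-b^k)\qquad(0\le k\le l\le m).
\end{equation}
In particular, $g=g_m$ satisfies $\|g\|_L\le2$ and $\|f-g\|_\infty\le\eta$. If $x\in G\cap A$ with $A\in\A_k$, then \eqref{slopes} gives
$$|g_{k-1}(x)-g_{k-1}(z_A)|\le\theta b^{k-1}r_A<t_kr_A.$$
Thus $g_k$ is constant near $x$. Using \eqref{slopes} again, $|\nabla g|(x)\le\theta b^m=\ep$.
\smallskip

\emph{Case 2: $L$ is purely 1-unrectifiable.} Here $\nu=0$ and $\delta=1$ will do. By \cite[Theorem~2.1]{AGPP}, for each $z\in L$ there is a locally flat 1-Lipschitz function $u_z$ on $L$ with $u_z(z)=0$ and $u_z\ge d(z,\cdot)-\eta/3$. Let $u$ be the minimum of the functions $f(z)+u_z$ as $z$ runs through a finite $\eta/3$-net of $L$. Then $u$ is locally flat and 1-Lipschitz, and $|u-f|\le2\eta/3$ on $L$.

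The main theorem of \cite{DGP} states that a real Lipschitz function on a subset extends to the whole space, with an arbitrarily small increase of its Lipschitz constant and no change of $|\nabla\cdot|$ at the points of the subset. So $u$ has a 2-Lipschitz extension $\tilde u$ to $M$ with $|\nabla\tilde u|=0$ on $L$. The function $g=\max(f-\eta,\min(\tilde u,f+\eta))$ equals $\tilde u$ near $L$ and is as required.
\smallskip

\emph{General case.} By tameness and inner regularity, there are disjoint elementary compact sets $L_1,\dots,L_q$ which cover $M$ up to measure $\ep/2$. Apply the previous cases to $\lambda|_{L_i}$ and $\ep/(2q)$ to get $\delta_i$, and put $\delta=\min_i\delta_i/q$.

Fix $r>0$ with $d(L_i,L_j)\ge5r$ for $i\ne j$. We may assume that $\eta\le r$. Let $\nu$ be the average of the corresponding measures $\nu_i$. If $\int|\Phi f|\,d\nu\le\delta$, then each $L_i$ provides a 2-Lipschitz approximant $g_i$. Choose $1/r$-Lipschitz functions $h_i:M\to[0,1]$, equal to 1 on $[L_i]_r$ and to 0 outside $[L_i]_{2r}$, and set
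$$g=f+\sum_ih_i(g_i-f).$$
Then $\|f-g\|_\infty\le\eta$. Since $g=g_i$ near $L_i$, we also have $\lambda\{|\nabla g|>\ep\}\le\ep$. If $x,y$ lie in two different sets $[L_i]_{2r}$, then $|\Phi g(x,y)|\le1+2\eta/r\le3$. Otherwise there is one $i$ such that $g=(1-h_i)f+h_ig_i$ at both points, and $|\Phi g(x,y)|\le2+\eta/r\le3$.
\end{proof}

We identify the algebra of bounded Borel functions on $M\times M$ with $C(\Omega)$ for a compact space $\Omega$. Then $\Phi$ is a linear isometry from $\Lip_0(M)$ into $C(\Omega)$. The next estimate is of the kind which defines absolutely continuous operators; see \cite[Chapter~15]{DJT}.

\begin{proposition}\label{domination}
Let $M$ be tame and let $W\subset\F(M)$ be uniformly integrable. For every $\ep>0$ there is a finite positive Radon measure $\sigma$ on $\Omega$ such that
\begin{equation}\label{dom}
p_W(f)\le\ep\|f\|_L+\int_\Omega|\Phi f|\,d\sigma\qquad(f\in\Lip_0(M)).
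\end{equation}
\end{proposition}

\begin{proof}
Let $\lambda$ witness uniform integrability. Choose $\alpha\in(0,1)$ such that $p_W(g)\le\ep$ whenever $\|g\|_L\le3$ and $N_\lambda(g)\le7\alpha$. Choose $R>0$ with $\lambda(M\setminus B(0,R))\le\alpha$. Lemma~\ref{flatten}, applied with $\alpha$, gives $\delta>0$, which we may take at most $\alpha/R$, and measures $\nu_k$ for $\eta=1/k$. Consider the positive functional
$$\Lambda(u)=\lim_{k,\U}\int u\,d\nu_k+\int u(x,0)\,d\lambda(x)$$
on the bounded Borel functions on $M\times M$.

Let $f\in\Lip_0(M)$ have norm 1 and satisfy $\Lambda(|\Phi f|)<\delta$. Then
$$\int\min(|f|,1)\,d\lambda\le\alpha+R\delta\le2\alpha.$$
Also $\int|\Phi f|\,d\nu_k<\delta$ for infinitely many $k$. For these $k$, the lemma gives 3-Lipschitz functions $g_k$ with $\|f-g_k\|_\infty\le1/k$ and $\int|\nabla g_k|\,d\lambda\le4\alpha$. Hence $N_\lambda(g_k)\le6\alpha+1/k$, and $p_W(g_k)\le\ep$ when $k$ is large. By Fact~1, $p_W(f)\le\ep$.

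For the other $f$ of norm 1, we have $p_W(f)\le C\Lambda(|\Phi f|)$ with $C=\delta^{-1}\sup_{\mu\in W}\|\mu\|$. So the measure $\sigma$ representing $C\Lambda$ satisfies \eqref{dom}.
\end{proof}

\begin{ThmA}
Let $M$ be a tame complete metric space. For a bounded set $W\subset\F(M)$, the following are equivalent:
\begin{enumerate}
\item $W$ is relatively weakly compact;
\item $W$ is a Dunford--Pettis set;
\item $W$ is a $V^*$-set;
\item $W$ is uniformly integrable.
\end{enumerate}
\end{ThmA}

\begin{proof}
A WUC series $\sum f_n$ defines a bounded operator $\mu\mapsto(\<f_n,\mu\>)_n$ into $\ell_1$, so the Schur property of $\ell_1$ gives $(1)\Rightarrow(3)$. The terms of such a series are weakly null, which gives $(2)\Rightarrow(3)$. Proposition~\ref{VtoUI} is $(3)\Rightarrow(4)$.

Assume (4), fix $\ep>0$ and take $\sigma$ as in \eqref{dom}. If $(f_n)$ is weakly null in $\Lip_0(M)$, then $(\Phi f_n)$ is bounded and tends to $0$ pointwise on $\Omega$. By dominated convergence, $\limsup p_W(f_n)\le\ep\sup\|f_n\|_L$. This proves (2).

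Next, let $J:\Lip_0(M)\to H=L_2(\sigma)$ be given by $Jf=\sigma(\Omega)^{1/2}\Phi f$. Every $\mu\in W$ satisfies $|\<f,\mu\>|\le\ep\|f\|_L+\|Jf\|$, so the Hahn--Banach theorem yields
\begin{equation}\label{hilbert}
W\subset\ep B_{\F(M)^{**}}+J^*(B_H).
\end{equation}
By Grothendieck's lemma, $W$ is relatively weakly compact in $\F(M)^{**}$, and hence in the closed subspace $\F(M)$. This proves (1).
\end{proof}

\begin{remark}
Already in $\R^2$, the measure $\lambda$ has to depend on $W$. The free space of the segment $I_t=[0,1]\times\{t\}$ is a copy of $L_1[0,1]$ in $\F(\R^2)$. Its Rademacher functions $r_n$ form a relatively weakly compact set $W_t$. The 2-Lipschitz functions $f_n(x,y)=\big(\int_0^xr_n\mathbf 1_{[0,1]}-|y-t|\big)_+$ satisfy $\<f_n,r_n\>=1$, and $N_\lambda(f_n)\to0$ if $\lambda(I_t)=0$. So a measure which works for $W_t$ must charge $I_t$, and no finite measure does so for every $t$.
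\end{remark}

\begin{example}[Finite Hausdorff dimension is the threshold]\label{sharp}
Let $h$ be an increasing gauge with $h(t)=o(t^s)$ as $t\to0$, for every $s>0$. We construct a compact space $K$ with $\mathcal H^h(K)=0$ for which Theorems A and B fail.

Let $(e_n)$ be a normalised sequence with dense span in $X=c_0\oplus\ell_2$. Set $K=\{\sum t_ne_n:|t_n|\le a_n\}$, where $a_1=1$ and the $a_n>0$ are chosen inductively. Once $a_1,\dots,a_n$ are fixed, the sums of the first $n$ terms can be covered by $C_nr^{-n}$ sets of diameter at most $r$, for each $r\le1$. Choose $r_n\le1/n$ with $C_nr_n^{-n}h(2r_n)\le1/n$, and then $a_{n+1}\le\min(a_n/2,r_n/4)$. Now $K$ is covered by $C_nr_n^{-n}$ sets of diameter at most $2r_n$, so $\mathcal H^h(K)=0$.

By \cite[Theorem~4]{GO}, a separable Banach space is isometric to a 1-complemented subspace of the free space over any closed convex subset which contains $0$ and has dense span. Hence $\F(K)$ contains complemented copies of $c_0$ and $\ell_2$. It is not weakly sequentially complete, and it fails the Dunford--Pettis property. The unit ball of the copy of $c_0$ is a $V^*$-set, since operators from $c_0$ to $\ell_1$ are compact. It is therefore uniformly integrable by Proposition~\ref{VtoUI}, but it is not weakly compact.
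\end{example}

\section{The Dunford--Pettis property and property $(V^*)$}\label{section3}

We first derive Theorem~B from the previous section, and then return to arbitrary metric spaces.

\begin{ThmB}
Let $M$ be a tame complete metric space. Then $\F(M)$ has the Dunford--Pettis property and property $(V^*)$. Moreover, every closed subspace of $\F(M)$ either is superreflexive or contains a copy of $\ell_1$ complemented in $\F(M)$.
\end{ThmB}

\begin{proof}
The first two assertions are $(1)\Rightarrow(2)$ and $(3)\Rightarrow(1)$ in Theorem~A.

Recall from \cite{Bombal} that a bounded set which is not a $V^*$-set contains a sequence equivalent to the basis of $\ell_1$ whose closed span is complemented. So, if a closed subspace $E$ contains no copy of $\ell_1$ complemented in $\F(M)$, then $W=B_E$ is a $V^*$-set. For each $\ep>0$, it thus satisfies \eqref{hilbert} for some $J$. This inclusion passes to ultrapowers, and the ultrapower of $J^*$ is again defined on a Hilbert space. By Grothendieck's lemma, the unit ball of $E_\U$ is weakly compact. Hence $E$ is superreflexive.
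\end{proof}

Weakly compact Lipschitz operators are compact by \cite{ACP}. For general operators, the Dunford--Pettis property gives the following substitute.

\begin{corollary}
Let $M$ be tame and complete, and let $X,Y$ be Banach spaces. If $S:X\to\F(M)$ and $T:\F(M)\to Y$ are weakly compact, then $TS$ is compact. In particular, complemented reflexive subspaces of $\F(M)$ are finite-dimensional.
\end{corollary}

Lemma~\ref{tight} alone does not prove Theorem~C, because it provides a $V^*$-set of $\F(M)$ rather than of $\F(K)$. By Fact~2, WUC series in $\Lip_0(K)$ correspond to Lipschitz maps from $K$ into $\ell_1$, and these need not extend to $M$. We will enlarge $K$ by finitely many points at each scale, chosen so as to detect every obstruction to extension.

\begin{lemma}\label{witness}
Let $0\in A\subset N\subset M$ with $A$ finite, let $m\in\N$ and let $\eta>0$. There is a finite set $S$ with $A\subset S\subset N$ such that every 1-Lipschitz map $S\to\ell_1^m$ is within $\eta$ on $A$ of a 1-Lipschitz map $N\to\ell_1^m$.
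\end{lemma}

\begin{proof}
For $A\subset S\subset N$, let $R_S$ be the set of restrictions to $A$ of the 1-Lipschitz maps $S\to\ell_1^m$ vanishing at $0$. As $S$ runs through the finite sets, the $R_S$ form a decreasing net of compact subsets of $(\ell_1^m)^A$. By Tychonoff's theorem, their intersection is $R_N$. So one of them lies in the open $\eta$-neighbourhood of $R_N$.
\end{proof}

\begin{proposition}\label{enlarge}
For each compact $K\subset M$ containing $0$, there is a compact set $K'$ with $K\subset K'\subset M$ such that every $V^*$-set of $\F(M)$ contained in $\F(K)$ is a $V^*$-set of $\F(K')$.
\end{proposition}

\begin{proof}
For $m\ge1$, let $A_m\ni0$ be a finite $2^{-m}$-net of $K$ and let $N_m=[K]_{2^{1-m}}$. Take $S_m$ from Lemma~\ref{witness}, applied to $A_m$, $N_m$, $m$ and $\eta=2^{-m}$. The set $K'=K\cup\bigcup_mS_m$ is compact, because each neighbourhood of $K$ omits only finitely many of its points.

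Suppose that a bounded set $W\subset\F(K)$ is not a $V^*$-set of $\F(K')$. By Fact~2, there is a 1-Lipschitz map $F=(f_i):K'\to\ell_1$ with $F(0)=0$ and $\inf_ip_W(f_i)>0$. Since $F(K')$ is compact, $\|f_i\|_\infty\to0$. After deleting coordinates, we may assume that $\|f_i\|_\infty\le2^{-i}$. It suffices to extend $F|_K$ to a Lipschitz map $G:M\to\ell_1$, for the coordinates of $G$ then show that $W$ is not a $V^*$-set of $\F(M)$.

The choice of $S_m$ gives a 1-Lipschitz map $G_m:N_m\to\ell_1^m\subset\ell_1$ which is within $2^{-m}$ of $(f_1,\dots,f_m)$ on $A_m$. It follows that $\|G_m-F\|\le4\cdot2^{-m}$ on $K$. Put $N_0=M$ and $G_0=0$. Write $\rho(x)=d(x,K)$, and let $\bar x\in K$ be a nearest point to $x$. With $C=\max(6,\diam K)$, we have
\begin{equation}\label{close}
\|G_m(x)-F(\bar x)\|\le C2^{-m}\qquad(m\ge0,\ x\in N_m).
\end{equation}

Let $(\varphi_m)_{m\ge0}$ be the partition of unity on $M\setminus K$ which is piecewise affine in $\rho$, with $\varphi_m=1$ at $\rho=2^{-m-1}$ and $\varphi_0=1$ for $\rho\ge1/2$. Then $\|\varphi_m\|_L\le2^{m+2}$. If $\varphi_m(x)\ne0$, then $\rho(x)>2^{-m-2}$, and also $\rho(x)<2^{-m}$ when $m\ge1$. Define $G=F$ on $K$ and $G=\sum\varphi_mG_m$ elsewhere. By \eqref{close}, $\|G(x)-F(\bar x)\|\le4C\rho(x)$ for all $x$.

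Take $x,y\in M$. If $\max(\rho(x),\rho(y))\le2d(x,y)$, then
$$\|G(x)-G(y)\|\le4C(\rho(x)+\rho(y))+d(\bar x,\bar y)\le(16C+5)d(x,y).$$
Otherwise $\rho(x)$ and $\rho(y)$ are positive and within a factor 2 of each other. At most four indices $m$ satisfy $\varphi_m(x)+\varphi_m(y)\ne0$, and for each of them $x,y\in N_m$. Summing over these indices,
\begin{align*}
G(x)-G(y)={}&\sum\varphi_m(x)\big(G_m(x)-G_m(y)\big)\\
&+\sum\big(\varphi_m(x)-\varphi_m(y)\big)\big(G_m(y)-F(\bar y)\big).
\end{align*}
By \eqref{close}, this has norm at most $(1+16C)d(x,y)$. Thus $G$ is Lipschitz.
\end{proof}

\begin{ThmC}
Let $M$ be a complete metric space. Then $\F(M)$ has property $(V^*)$ if and only if $\F(K)$ has property $(V^*)$ for every compact $K\subset M$.
\end{ThmC}

\begin{proof}
The condition is necessary because property $(V^*)$ passes to closed subspaces. Conversely, assume it, and let $W\subset\F(M)$ be a $V^*$-set. Given $\ep>0$, take $K$ and $W'$ from Lemma~\ref{tight}, and then $K'$ from Proposition~\ref{enlarge}. Then $W'$ is a $V^*$-set of $\F(K')$, so it is relatively weakly compact. Since $W\subset W'+\ep B_{\F(M)}$, Grothendieck's lemma shows that $W$ is relatively weakly compact.
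\end{proof}

\begin{thebibliography}{99}

\bibitem{ACP} A. Abbar, C. Coine and C. Petitjean, \emph{Compact and weakly compact Lipschitz operators}, Proc. Roy. Soc. Edinburgh Sect. A \textbf{153} (2023).

\bibitem{AGPP} R. J. Aliaga, C. Gartland, C. Petitjean and A. Proch\'azka, \emph{Purely 1-unrectifiable metric spaces and locally flat Lipschitz functions}, Trans. Amer. Math. Soc. \textbf{375} (2022).

\bibitem{ANPP} R. J. Aliaga, C. No\^us, C. Petitjean and A. Proch\'azka, \emph{Compact reduction in Lipschitz free spaces}, Studia Math. \textbf{260} (2021).

\bibitem{APQ} R. J. Aliaga, E. Perneck\'a and A. Quero, \emph{Pe{\l}czy\'nski's property $(V^*)$ in Lipschitz-free spaces}, arXiv:2411.15107.

\bibitem{APPV} R. J. Aliaga, C. Petitjean, A. Proch\'azka and T. Veeorg, \emph{On weak compactness and uniform regularity in Lipschitz free spaces}, arXiv:2512.11386.

\bibitem{ACD} L. Ambrosio, M. Colombo and S. Di Marino, \emph{Sobolev spaces in metric measure spaces: reflexivity and lower semicontinuity of slope}, Adv. Stud. Pure Math. \textbf{67} (2015).

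\bibitem{Bombal} F. Bombal, \emph{On $(V^*)$ sets and Pe{\l}czy\'nski's property $(V^*)$}, Glasgow Math. J. \textbf{32} (1990).

\bibitem{Bourgain} J. Bourgain, \emph{On weak completeness of the dual of spaces of analytic and smooth functions}, Bull. Soc. Math. Belg. S\'er. B \textbf{35} (1983).

\bibitem{CDW} M. C\'uth, M. Doucha and P. Wojtaszczyk, \emph{On the structure of Lipschitz-free spaces}, Proc. Amer. Math. Soc. \textbf{144} (2016).

\bibitem{Diestel} J. Diestel, \emph{Sequences and series in Banach spaces}, Springer, 1984.

\bibitem{DJT} J. Diestel, H. Jarchow and A. Tonge, \emph{Absolutely summing operators}, Cambridge University Press, 1995.

\bibitem{DGP} S. Di Marino, N. Gigli and A. Pratelli, \emph{Global Lipschitz extension preserving local constants}, Atti Accad. Naz. Lincei Rend. Lincei Mat. Appl. \textbf{31} (2020).

\bibitem{GO} G. Godefroy and N. Ozawa, \emph{Free Banach spaces and the approximation properties}, Proc. Amer. Math. Soc. \textbf{142} (2014).

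\bibitem{JPPQ} M. Jung, C. Petitjean, A. Proch\'azka and A. Quilis, \emph{Affine approximation in finite Nagata dimension and applications to Lipschitz-free spaces}, arXiv:2606.11723.

\bibitem{Kalton} N. J. Kalton, \emph{Spaces of Lipschitz and H\"older functions and their applications}, Collect. Math. \textbf{55} (2004).

\bibitem{KP} T. Kochanek and E. Perneck\'a, \emph{Lipschitz-free spaces over compact subsets of superreflexive spaces are weakly sequentially complete}, Bull. Lond. Math. Soc. \textbf{50} (2018).

\bibitem{LS} U. Lang and T. Schlichenmaier, \emph{Nagata dimension, quasisymmetric embeddings, and Lipschitz extensions}, Int. Math. Res. Not. (2005).

\bibitem{Mason} F. Mason, \emph{The Dunford--Pettis property for Lipschitz-free spaces over $\R^n$}, arXiv:2609.28842.

\bibitem{Pel} A. Pe{\l}czy\'nski, \emph{Banach spaces on which every unconditionally converging operator is weakly compact}, Bull. Acad. Polon. Sci. \textbf{10} (1962).

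\bibitem{Saccone} S. F. Saccone, \emph{The Pe{\l}czy\'nski property for tight subspaces}, J. Funct. Anal. \textbf{148} (1997).

\bibitem{Weaver} N. Weaver, \emph{Lipschitz algebras}, 2nd ed., World Scientific, 2018.

\end{thebibliography}

\end{document}
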